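\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newenvironment{proof}{\par\noindent{\it Proof.}\ }{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\pmat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\Ac}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\VV}{\mathcal V}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{A short proof of asymptotic linear stability\\ for solitary water waves}
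\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Pego and Sun that small solitary
gravity waves on water of finite depth are linearly asymptotically stable,
apart from two neutral modes, in an exponentially weighted energy norm.
One energy inequality and a Taylor expansion in a negative Sobolev norm show
that the rescaled resolvent converges in operator norm to that of the
linearized KdV equation, uniformly on a half-plane with a disc removed.
The location of the spectrum, the multiplicity of the zero eigenvalue and
the decay of solutions all follow from this limit. The constant in the decay
estimate is independent of the amplitude. Spectral stability without weights
is a corollary.
\end{abstract}

\section{Introduction}

The most striking property of the waves that Russell described in 1844
\cite{Russell} is their persistence. Waves of small amplitude are modeled
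by the soliton of the Korteweg--de Vries (KdV) equation, and their existence
as exact solutions of the Euler equations is classical \cite{FH,Beale}.
Benjamin \cite{Benjamin} and Bona \cite{Bona} proved stability of the KdV
soliton by a variational method. That method does not carry over to water
waves without surface tension, whose energy-momentum functional has
infinitely many directions of each sign.

A different mechanism is available because the solitary wave outruns all
linear waves. In a norm that discounts exponentially what lies behind it,
radiation looks like damping. Pego and Weinstein \cite{PW} based a proof of
asymptotic stability for KdV solitons on this fact, and the method has since
been applied to lattices \cite{FP} and to the Benney--Luke equation
\cite{MPQ}, among other models. For the full water wave equations,
linearized about a small solitary wave, asymptotic stability was proved by
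Pego and Sun \cite{PS}. Rousset and Sun \cite{RS} later treated transverse
perturbations.

The proof in \cite{PS} treats small and large values of the spectral
parameter $\lam$ separately. For large $\lam$ it decomposes the resolvent
equation with Fourier filters. For small $\lam$ it eliminates one unknown and
shows that the resulting operator bundle converges to a KdV bundle, which
requires symbol estimates in three frequency ranges and a cancellation among
commutator terms. Eigenvalues are then counted with the Gohberg--Sigal
theorem.

Here we replace these steps by one argument, valid for all $\lam$ at once.
In KdV variables, an energy inequality (Lemma~\ref{l.energy}) shows that a
solution of the resolvent equation has a small left-moving part and little
mass at high frequency. This inequality may contain errors of order one, so
no cancellation is needed. It then suffices to compare the water wave and
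KdV operators in a very weak norm (Lemma~\ref{l.taylor}), where Taylor's
formula applies at every frequency and loss of derivatives does no harm.
The two estimates together give convergence of the resolvent in operator
norm (Proposition~\ref{p.limit}), and the theorem follows from it in a few
lines.

Several ingredients come from \cite{PS}: the formulation, the conformal
flattening, the symmetrizing multiplier, the way of bounding a commutator,
the appeal to the Gearhart--Pr\"uss theorem, and the outline of the passage
to unweighted spaces. Weighted energy estimates, for restricted ranges of
frequency, are central in both \cite{PS} and \cite{RS}. Ours is an analogue
of Kato's smoothing estimate for KdV \cite{Kato}. What we add is the
observation that such an estimate, taken over all frequencies, upgrades weak
consistency to a uniform resolvent limit. No result of \cite{PS} is assumed.
The known facts that we need about the wave profile, the neutral modes and
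the KdV soliton are proved in three short appendices.

\section{Equations of motion and solitary wave profiles}

\noindent{\bf Weighted spaces.}
Let $H^j_a=\{f: e^{ax}f\in H^j(\R)\}$ and $L^2_a=H^0_a$. We write
$\hat f(k+ia)$ for the Fourier transform of $e^{ax}f$. With $D=-i\D$, an
operator $m(D)$ acts on $H^j_a$ by multiplying $\hat f(k+ia)$ by $m(k+ia)$.
If $m$ is analytic and polynomially bounded in a horizontal strip, a shift
of contour shows that its actions for two weights in that strip agree on
their common domain. We put $\ip k=(1+k^2)^{1/2}$ and
\[
T(\xi)=\frac{\tanh\xi}{\xi},\qquad T_\eps=T(\eps D),\qquad
\Theta(x)=\sech^2(\sqrt3\,x/2).
\]
In a product of operators a function acts by multiplication, so that $\D p$
is the map $f\mapsto(pf)'$.

\head{Steady waves.}
We choose units in which the depth and the wave speed $c$ equal $1$. Gravity
is then the inverse square of the Froude number, which we take to be
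$\gamma=1-\eps^2$ with $\eps>0$ small. In coordinates moving with the wave
the fluid fills $-1<y<\eta(x)$. Its velocity is
$(u,v)=(\phi_x,\phi_y)=(\psi_y,-\psi_x)$, with $\psi=0$ on the bottom. On the
surface,
\begin{equation}\label{e.steady}
\psi=c\eta,\qquad \tfrac12(u^2+v^2)-cu+\gamma\eta=0 .
\end{equation}
(We display $c$ because it will be varied later.)

As in \cite{PS}, the wave is described by its Riemann strain $\omega$, a
small, even, decaying function. Define $\ZZ$ on the strip $-1\le\im w\le0$ by
\[
\ZZ(-i)=-i,\qquad
\ZZ'(w)=1+\frac1{2\pi}\int e^{ik(w+i)}\hat\omega(k)\sech k\,dk .
\]
This maps the strip conformally onto a fluid domain. For real $s$ we have
$\ZZ(s)=\zeta(s)+ih(s)$, where
\[
\zeta(s)=s+\int_0^s\omega,\qquad h=\eta\circ\zeta=T(D)\omega .
\]
Up to a real constant, the complex potential at $z=x+iy$ is
$\phi+i\psi=z-\ZZ^{-1}(z)$. Thus the first condition in \eqref{e.steady}
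holds, and $u-iv=1-1/\ZZ'$. On the surface this gives
\begin{equation}\label{e.uv}
(1-u)\circ\zeta=p\zeta',\qquad v\circ\zeta=-ph',\qquad
\text{where } p=\frac1{(1+\omega)^2+h'^2}.
\end{equation}
The second condition in \eqref{e.steady} becomes
\begin{equation}\label{e.bern}
p=1-2\gamma h .
\end{equation}

\begin{lemma}\label{l.wave}
Fix $\sigma\in(0,\sqrt3)$ and an integer $m\ge2$. There are $\delta,C>0$ such
that, for small $\eps$, equation \eqref{e.bern} has exactly one even solution
$\omega(s)=\eps^2\theta(\eps s)$ with
$\|\theta-\Theta\|_{H^m_\sigma}\le\delta$. It satisfies
$\|\theta-\Theta\|_{H^m_\sigma}\le C\eps$, and the map
$\eps\mapsto\theta\in H^m_\sigma$ is $C^1$.
\end{lemma}

The proof is in Appendix~\ref{a.wave}. Equation \eqref{e.bern} is a
rearrangement of equation (5.5) of \cite{PS}, so by uniqueness these are the
waves of \cite[Theorem 5.1]{PS}. Given the weight exponent $\alpha$ below, we
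use the lemma with $m=6$ and a fixed $\sigma\in(\alpha,\sqrt3)$.

\head{Linearization.}
From now on $u$ and $v$ denote surface values, and $v'$ is the $x$-derivative
of the surface value. Let $\dot\eta$ be the perturbation of the surface and
$\dot\phi$ the trace of the perturbation of the potential. The linearized
equations studied in \cite{PS} are $\D_t\dot z=\Ac_\eta\dot z$ for
$\dot z=(\dot\eta,\dot\phi)$, where
\begin{equation}\label{e.Aeta}
\Ac_\eta=\pmat{\D_x(1-u)&-\D_x\HH_\eta\\ -\gamma+(1-u)v'&(1-u)\D_x},
\qquad (\HH_\eta f)\circ\zeta=T(D)\D(f\circ\zeta).
\end{equation}
Here $T(D)\D=i\tanh D$ takes the real part of an analytic function on top of
the strip to its imaginary part, if the function is real on the bottom and
decays. So $\HH_\eta$ is the Hilbert transform of the fluid domain.

\section{Main results}

Fix
\[
0<\alpha<\sqrt3,\qquad
0<\beta<\beta_0:=\tfrac12\alpha\bigl(1-\tfrac13\alpha^2\bigr),
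\]
and put $a=\alpha\eps$. Constants $C$ and $\kappa$ are positive and
independent of $\eps$ and $\lam$. We work in $Z_a=L^2_a\times H^{1/2}_a$
with the energy norm
\begin{equation}\label{e.norm}
\|\dot z\|_{E_a}^2=\|\dot\eta\|_{L^2_a}^2+\|\D_x\dot\phi\|_{H^{-1/2}_a}^2 .
\end{equation}
Since $a>0$, the map $\D_x:H^{j+1}_a\to H^j_a$ is an isomorphism. Hence, for
each $\eps$, \eqref{e.norm} is equivalent to the usual norm of $Z_a$.

\head{Neutral modes.}
Vary the speed $c$, holding gravity and depth fixed and keeping the crest at
$x=0$. Let $\phi^\pm$ be the potential that vanishes as $x\to\pm\infty$.
Subscripts $x$ and $c$ denote derivatives at a fixed point of space,
evaluated on the surface at $c=1$. Put
\[
z_x=(\eta_x,\phi_x),\qquad z_c^\pm=(\eta_c,\phi_c^\pm),
\]
\[
\ell_1(\dot z)=\int(\dot\eta\,\phi_x-\dot\phi\,\eta_x)\,dx,\qquad
\ell_2(\dot z)=\int(\dot\eta\,\phi_c^--\dot\phi\,\eta_c)\,dx .
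\]
The conditions $\ell_1(\dot z)=\ell_2(\dot z)=0$ are the symplectic
orthogonality conditions of \cite{PS}. The following lemma is proved in
Appendix~\ref{a.modes}.

\begin{lemma}\label{l.modes}
The functions $z_x$ and $z_c^\pm$ lie in $(H^2_{\pm a})^2$, and
$\Ac_\eta z_x=0$, $\Ac_\eta z_c^\pm=-z_x$. The functionals $\ell_1,\ell_2$
are bounded on $Z_a$ and linearly independent. On $H^1_a\times H^{3/2}_a$
they satisfy $\ell_1\Ac_\eta=0$ and $\ell_2\Ac_\eta=\ell_1$.
\end{lemma}

\head{Results.}

\begin{theorem}[Asymptotic stability with weights]\label{t.main}
There are $\eps_0,K>0$, depending only on $\alpha$ and $\beta$, such that the
following hold for $0<\eps<\eps_0$.
\begin{itemize}
\item[(i)] The operator $\Ac_\eta$, with domain $H^1_a\times H^{3/2}_a$,
generates a $C^0$ semigroup on $Z_a$.
\item[(ii)] Every $\lam\ne0$ with $\re\lam\ge-\beta\eps^3$ belongs to its
resolvent set.
\item[(iii)] Zero is an isolated eigenvalue of algebraic multiplicity two.
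\item[(iv)] If $\dot z\in Z_a$ and $\ell_1(\dot z)=\ell_2(\dot z)=0$, then
\[
\|e^{t\Ac_\eta}\dot z\|_{E_a}\le Ke^{-\beta\eps^3t}\|\dot z\|_{E_a}
\qquad(t\ge0).
\]
\end{itemize}
\end{theorem}

Theorem 3.1 of \cite{PS} asserts this for $\alpha\le\frac12$ and some
$\beta>\alpha/6$, with $K$ allowed to depend on $\eps$. It follows on taking
$\beta=\alpha/3$, which is less than $\beta_0$ for these $\alpha$.

For $a=0$ the norm \eqref{e.norm} is equivalent to the square root of
$\int(|\dot\eta|^2+\overline{\dot\phi}\,D\tanh D\,\dot\phi)\,dx$. It defines
the unweighted energy space, in which potentials are taken modulo constants.
There the domain of $\Ac_\eta$ is given by $\dot\eta\in H^1$,
$\D_x\dot\phi\in H^{1/2}$. We also recover Theorem 3.2 of \cite{PS}.

\begin{theorem}[Spectral stability without weights]\label{t.nowt}
For small $\eps$, the spectrum of $\Ac_\eta$ in the unweighted energy space
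is $i\R$.
\end{theorem}

\section{Transforming the system}

\noindent{\bf Flattening.}
Let $\zeta_*f=\zeta'\cdot(f\circ\zeta)$. By Lemma~\ref{l.wave}, $\zeta(s)-s$
and its first two derivatives are uniformly $O(\eps)$. So $\zeta_*$ and
composition with $\zeta$ are isomorphisms of $H^1_{\pm a}$, with bounds
independent of $\eps$. Each is the inverse transpose of the other. By duality
and interpolation, $\zeta_*$ is such an isomorphism of $H^j_a$ for $|j|\le1$.
The same holds for $a=0$.

Put $n=\zeta_*\dot\eta$ and $U=\zeta_*\D_x\dot\phi$. Using
$\zeta_*\D_xf=\D(f\circ\zeta)$ and \eqref{e.uv}, we find that $\Ac_\eta$ is
similar to the operator
\begin{equation}\label{e.B}
\BB=\D\pmat{p&-T(D)\\-b&p},\qquad b=\frac{\gamma+p\,(ph')'}{\zeta'},
\end{equation}
acting on $(n,U)$ in $X_a=L^2_a\times H^{-1/2}_a$ with domain
$X^1_a=H^1_a\times H^{1/2}_a$.

\head{Symmetrization and scaling.}
In the strip $|\im\xi|\le\frac32$ the function $T$ has no zeros or poles. Let
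$\tau$ be its analytic square root with $\tau(0)=1$. Then
\begin{equation}\label{e.tau}
\kappa\ip k^{-1/2}\le|\tau(\xi)|\le C\ip k^{-1/2},\qquad k=\re\xi .
\end{equation}
Replace $U$ by $r=\tau(D)U$, so that both unknowns lie in $L^2_a$. Next pass
to the variable $\eps s$, which we call $x$ through Section~\ref{s.proof}.
The weight becomes $e^{\alpha x}$. With $\tau_\eps=\tau(\eps D)$ and
$S=\D\tau_\eps$, the operator $\eps^{-3}\Ac_\eta$ is similar to
\begin{equation}\label{e.A}
\Ac=\eps^{-2}\pmat{\D p&-S\\-Sb&Sp\tau_\eps^{-1}},
\end{equation}
acting on $z=(n,r)\in(L^2_\alpha)^2$ with domain $(H^1_\alpha)^2$. The norm
$\|\dot z\|_{E_a}$ is equivalent to $\eps^{-1/2}\|z\|_{L^2_\alpha}$,
uniformly in $\eps$. It therefore suffices to study $\Ac$.

In the new variable, $p=1+\eps^2p_1$ and $b=1+\eps^2b_1$, where
\[
p_1=-2\gamma T_\eps\theta,\qquad
b_1=\frac{-1-\theta+\eps^2p\,(p\,T_\eps\theta')'}{1+\eps^2\theta}.
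\]
Since $|T(\eps k)-1|\le C\eps|k|$, Lemma~\ref{l.wave} gives
\begin{equation}\label{e.coef}
\|p_1+2\Theta\|_{H^3}+\|b_1+1+\Theta\|_{H^3}\le C\eps .
\end{equation}
In particular $p_1$ and $b_1$ are bounded in $W^{1,\infty}$.

We write $\|\cdot\|_j$ for the norm of $H^j_\alpha$, and $\|\cdot\|$,
$\ip{\cdot,\cdot}$ for the norm and inner product of $L^2_\alpha$. The
right-moving and left-moving parts of $z=(n,r)$ are
\[
f=\Pi z=\tfrac12(n+r),\qquad g=\tfrac12(n-r).
\]
With $Jf=(f,f)$ we have $\Pi J=I$ and $z=Jf+(g,-g)$.

\section{Estimates on symbols and a commutator}

Let $\Omega(\xi)=\xi\tau(\xi)$. Then $\Omega'(k)$ is the group velocity of
linear waves, and $S$ has symbol $i\Omega(\eps\xi)/\eps$.

\begin{lemma}\label{l.sym}
For $\xi=k+iy$ with $|y|\le1$,
\begin{gather}
|\tau(\xi)^{\pm1}-1|\le C|\xi|,\qquad
|\tau(\xi)-1+\tfrac16\xi^2|\le C|\xi|^4,\label{e.s1}\\
|\Omega'(\xi)|\le C\ip k^{-1/2},\qquad
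|\im\Omega(\xi)-y\,\Omega'(k)|\le C|y|^3,\label{e.s2}\\
0<\Omega'(k)\le1-\kappa\min(k^2,1).\label{e.s3}
\end{gather}
\end{lemma}

\begin{proof}
The bounds \eqref{e.s1} follow from Taylor's formula near zero and from
\eqref{e.tau} elsewhere. Differentiating $\Omega^2=\xi\tanh\xi$ gives
\[
\Omega'(\xi)=\frac{T(\xi)+\sech^2\xi}{2\tau(\xi)} .
\]
Hence $|\Omega'|\le C\ip k^{-1/2}$ for $|y|\le\frac32$, and Cauchy's estimate
bounds $\Omega'''$ for $|y|\le1$. Since $\Omega$ and $\Omega''$ are real on
$\R$, Taylor's formula in $y$ completes the proof of \eqref{e.s2}. On $\R$ we
have $\sech^2k\le T(k)$, so $0<\Omega'(k)\le\tau(k)$. Finally $\tau$
decreases in $|k|$, and \eqref{e.s3} follows from \eqref{e.s1}.
\end{proof}

\begin{lemma}\label{l.comm}
We have $Sp\tau_\eps^{-1}=p\D+\eps^2\KK$, where
$\KK=[S,p_1]\tau_\eps^{-1}$ satisfies $\|\KK r\|\le C\|r\|$.
\end{lemma}

\begin{proof}
The identity holds because $S\tau_\eps^{-1}=\D$. With $\xi=k+i\alpha$ and
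$\xi'=k'+i\alpha$,
\[
\widehat{\KK r}(\xi)=\frac i{2\pi}\int
\frac{\Omega(\eps\xi)-\Omega(\eps\xi')}{\eps\,\tau(\eps\xi')}\,
\hat p_1(k-k')\,\hat r(\xi')\,dk' .
\]
If $k''$ lies between $k$ and $k'$, then
$\ip{\eps k'}\le2\ip{\eps k''}\ip{k-k'}$. So by \eqref{e.tau} and
\eqref{e.s2} the quotient is at most $C\ip{k-k'}^{3/2}$ in modulus. Now apply
Young's inequality, noting that
$\int\ip k^{3/2}|\hat p_1|\,dk\le C\|p_1\|_{H^3}$.
\end{proof}

\section{Energy estimate and semigroup generation}

We use the inner product
$(z,\tilde z)_b=\ip{bn,\tilde n}+\ip{r,\tilde r}$, which is uniformly
equivalent to the standard one, and the dissipation norm
\[
\|f\|_*^2=\frac1{2\pi}\int\min(k^2,\eps^{-2})\,|\hat f(k+i\alpha)|^2\,dk .
\]

\begin{lemma}\label{l.energy}
For small $\eps$ and all $z\in(H^1_\alpha)^2$,
\begin{equation}\label{e.energy}
\re(\Ac z,z)_b+\kappa\bigl(\|f\|_*^2+\eps^{-2}\|g\|^2\bigr)\le C\|z\|^2 .
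\end{equation}
\end{lemma}

\begin{proof}
Let $S^*$ be the adjoint of $S$ in $L^2_\alpha$. By \eqref{e.A} and
Lemma~\ref{l.comm},
\[
\eps^2\re(\Ac z,z)_b=\re\ip{(pn)',bn}+\re\ip{pr',r}
-\re\ip{(S+S^*)r,bn}+O(\eps^2)\|z\|^2 .
\]
Both $p$ and $b$ are $1+O(\eps^2)$ in $W^{1,\infty}$. Integration by parts
against $e^{2\alpha x}$ therefore shows that the first two terms sum to
$(-\alpha+O(\eps^2))\|z\|^2$.

Let $V$ be the self-adjoint operator that multiplies $\hat r(k+i\alpha)$ by
$\Omega'(\eps k)$. By \eqref{e.s2} the symbol of $S+S^*$ is
\[
-2\eps^{-1}\im\Omega(\eps k+i\eps\alpha)=-2\alpha\,\Omega'(\eps k)+O(\eps^2),
\]
uniformly in $k$. Substituting this, and then $n=f+g$ and $r=f-g$, we obtain
\begin{align*}
\eps^2\re(\Ac z,z)_b
&=-\alpha\bigl(\|n\|^2+\|r\|^2-2\re\ip{Vr,n}\bigr)+O(\eps^2)\|z\|^2\\
&=-2\alpha\ip{(1-V)f,f}-2\alpha\ip{(1+V)g,g}+O(\eps^2)\|z\|^2 .
\end{align*}
By \eqref{e.s3}, $\ip{(1-V)f,f}\ge\kappa\eps^2\|f\|_*^2$ and $1+V\ge1$.
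\end{proof}

\begin{lemma}\label{l.gen}
For small $\eps$, the operator $\Ac$ generates a $C^0$ semigroup with
$\|e^{t\Ac}\|\le Ce^{Ct}$.
\end{lemma}

\begin{proof}
By the Lumer--Phillips theorem \cite[II.3.15]{EN}, a densely defined operator
with $\re(\Ac z,z)_b\le C(z,z)_b$ generates a semigroup bounded by $e^{Ct}$
in the corresponding norm, provided $\lam-\Ac$ is onto for some $\lam>C$.
Only the last condition remains to be checked. Fix $\eps$ and write
$\Ac=\eps^{-2}p\D+\Ac_1$, where $\Ac_1$ is bounded from $(H^{1/2}_\alpha)^2$
to $(L^2_\alpha)^2$. For $\lam>0$ let $G=(\lam-\eps^{-2}\D)^{-1}$. Its symbol
shows that $\|\eps^{-2}\D G\|\le1$, and that $\|\Ac_1G\|\to0$ as
$\lam\to\infty$. Since $|p-1|\le\frac12$, the operator
\[
(\lam-\Ac)G=I-(p-1)\eps^{-2}\D G-\Ac_1G
\]
is invertible for large $\lam$.
\end{proof}

\section{KdV scaling and resolvent limit}

The linearization of the KdV equation about its soliton is
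\[
\Ac_0=\tfrac12\D-\tfrac16\D^3-\tfrac32\D\Theta .
\]

\begin{lemma}\label{l.taylor}
For small $\eps$ and all $z\in(H^1_\alpha)^2$,
\[
\|\Pi\Ac z-\Ac_0f\|_{-5}\le C\bigl(\eps\|z\|+\|g\|\bigr).
\]
\end{lemma}

\begin{proof}
Averaging the two rows of \eqref{e.A} gives
\[
\Pi\Ac z=\eps^{-2}\D(1-\tau_\eps)f
+\tfrac12\D\bigl(p_1n-\tau_\eps b_1n+\tau_\eps p_1\tau_\eps^{-1}r\bigr).
\]
By \eqref{e.s1}, the first term differs from $-\frac16\D^3f$ by
$O(\eps^2\|f\|)$ in $H^{-5}_\alpha$. Also by \eqref{e.s1}, the operators
$\tau_\eps^{\pm1}-1$ have norm $O(\eps)$ from $H^j_\alpha$ to
$H^{j-1}_\alpha$, while multiplication by $p_1$ or $b_1$ is uniformly bounded
on $H^j_\alpha$ for $|j|\le1$. We may thus delete the factors
$\tau_\eps^{\pm1}$ in the last parenthesis and replace $p_1,b_1$ by their
limits in \eqref{e.coef}, with an error $O(\eps\|z\|)$ in $H^{-2}_\alpha$.
What is left in that parenthesis is
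\[
(1-\Theta)n-2\Theta r=(1-3\Theta)f+(1+\Theta)g ,
\]
and the lemma follows.
\end{proof}

Let $\Gamma$ be the circle $|\lam|=\beta/2$, and let
\[
\Sigma=\{\lam\in\mathbb C:\ \re\lam\ge-\beta,\ |\lam|\ge\beta/2\}.
\]
The next lemma collects the facts we need about the KdV soliton. They go back
to \cite{PW}, and a proof is given in Appendix~\ref{a.kdv}.

\begin{lemma}\label{l.kdv}
For $\lam\in\Sigma$ and every integer $j$, the map
$\lam-\Ac_0:H^{j+3}_\alpha\to H^j_\alpha$ has an inverse $R_0(\lam)$, and
$\|R_0(\lam)F\|_{j+2}\le C_j\|F\|_j$ uniformly on $\Sigma$. The projection
$P_0=\frac1{2\pi i}\oint_\Gamma R_0(\lam)\,d\lam$ on $L^2_\alpha$ has rank at
most two.
\end{lemma}

\begin{prop}\label{p.limit}
For small $\eps$, the set $\Sigma$ lies in the resolvent set of $\Ac$, and
\begin{equation}\label{e.limit}
\sup_{\lam\in\Sigma}\bigl\|(\lam-\Ac)^{-1}-JR_0(\lam)\Pi\bigr\|
\le C\eps^{1/4}.
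\end{equation}
\end{prop}

\begin{proof}
Let $\lam\in\Sigma$ and $z\in(H^1_\alpha)^2$. Put $F=(\lam-\Ac)z$ and
$\mu=\|z\|+\|F\|$. Since
\[
\re(\Ac z,z)_b=\re\lam\,(z,z)_b-\re(F,z)_b\ge-C\mu^2,
\]
Lemma~\ref{l.energy} gives
\begin{equation}\label{e.apriori}
\|f\|_*\le C\mu,\qquad \|g\|\le C\eps\mu .
\end{equation}
The difference $d=f-R_0(\lam)\Pi F$ satisfies
$(\lam-\Ac_0)d=\Pi\Ac z-\Ac_0f$. By Lemma~\ref{l.taylor} and
\eqref{e.apriori}, the right side is $O(\eps\mu)$ in $H^{-5}_\alpha$.
Lemma~\ref{l.kdv}, with $j=-5$ and $j=0$, now yields
\[
\|d\|_{-3}\le C\eps\mu,\qquad
\|d\|_*\le\|f\|_*+\|R_0(\lam)\Pi F\|_1\le C\mu .
\]
Splitting the integral of $|\hat d|^2$ at $|k|=N=\eps^{-1/4}$, we get
\[
\|d\|\le CN^3\|d\|_{-3}+N^{-1}\|d\|_*\le C\eps^{1/4}\mu .
\]
As $z-JR_0(\lam)\Pi F=Jd+(g,-g)$, we have shown that
\begin{equation}\label{e.key}
\|z-JR_0(\lam)\Pi F\|\le C\eps^{1/4}\bigl(\|z\|+\|F\|\bigr).
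\end{equation}

For small $\eps$ this implies $\|z\|\le C\|F\|$. So the resolvent has norm at
most $C$ at each point of $\Sigma$ where it exists, and it then exists within
distance $1/C$ of that point. The set $\Sigma$ is connected, and by
Lemma~\ref{l.gen} the resolvent exists for large real $\lam$. Hence it exists
on all of $\Sigma$, and \eqref{e.key} gives \eqref{e.limit}.
\end{proof}

\section{Proof of asymptotic stability}\label{s.proof}

Part (i) of Theorem~\ref{t.main} follows from Lemma~\ref{l.gen}.

\head{The spectrum.}
Let $P=\frac1{2\pi i}\oint_\Gamma(\lam-\Ac)^{-1}d\lam$. By \eqref{e.limit},
$\|P-JP_0\Pi\|<1$ for small $\eps$. Thus $JP_0\Pi$ is injective on the range
of $P$, and $P$ has rank at most two.

Transfer $\ell_1$ and $\eps^3\ell_2$ to the variable $z$, and call them
$l_1$ and $l_2$. By Lemma~\ref{l.modes}, $l_1\Ac=0$ and $l_2\Ac=l_1$. Hence
\[
l_1(\lam-\Ac)^{-1}=\lam^{-1}l_1,\qquad
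l_2(\lam-\Ac)^{-1}=\lam^{-1}l_2+\lam^{-2}l_1 ,
\]
and integration over $\Gamma$ gives $l_1P=l_1$ and $l_2P=l_2$. Since $l_1$
and $l_2$ are independent, $P$ has rank exactly two, they are coordinates on
its range, and
\[
\ker P=\ker l_1\cap\ker l_2 .
\]
In these coordinates $\Ac$ acts by $(l_1,l_2)\mapsto(0,l_1)$, which is
nilpotent. So zero is the only point of the spectrum inside $\Gamma$, and its
algebraic multiplicity is two. Together with Proposition~\ref{p.limit}, this
proves (ii) and (iii).

\head{Decay.}
The Gearhart--Pr\"uss theorem (\cite{Pruss}, \cite[V.1.11]{EN}) states that a
$C^0$ semigroup on a Hilbert space decays exponentially in operator norm if
the resolvent of its generator exists and is uniformly bounded for
$\re\lam>0$. Let $\Ac_Y$ be the restriction of $\Ac$ to the invariant
subspace $Y=\ker P$. By \eqref{e.limit} and Lemma~\ref{l.kdv}, its resolvent
is bounded on $\Sigma$ uniformly in $\eps$. This resolvent is analytic inside
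$\Gamma$, so the maximum principle extends the bound to all of
$\re\lam\ge-\beta$. The theorem, applied to $\Ac_Y+\beta$, gives
\[
\|e^{t\Ac_Y}\|\le Ke^{-\beta t}.
\]
To obtain one $K$ for all small $\eps$, apply it instead to the orthogonal
direct sum of the semigroups generated by $\Ac_Y+\beta$ over
$0<\eps<\eps_0$. This sum is a $C^0$ semigroup by the uniform bound in
Lemma~\ref{l.gen}, and its resolvent is the direct sum of the resolvents.
Undoing the scaling proves (iv). \hfill$\Box$

\section{Spectral stability without weight}

We prove Theorem~\ref{t.nowt} for the operator $\BB$ of \eqref{e.B} on $X_0$,
in the unscaled variable $s$. Write $\BB=\BB_\infty+\VV$, where $\BB_\infty$
is obtained by setting $p=1$ and $b=\gamma$. The products of $p-1$ and
$b-\gamma$ with $\cosh as$ belong to $W^{1,\infty}$. Hence $\VV$ maps both
$X^1_0$ and $X^1_a$ into $X_0\cap X_a$.

1. In the variables $\sqrt\gamma\,n\pm\tau(D)U$ the operator $\BB_\infty$ is
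diagonal, with symbols $\Lambda_\pm(\xi)=i(\xi\mp\sqrt\gamma\,\Omega(\xi))$.
Choose $\alpha$ so that $C\alpha^2\le\frac12$, with $C$ as in \eqref{e.s2}.
For $\xi=k+iy$ with $0\le y\le a$, Lemma~\ref{l.sym} gives
\[
\re\Lambda_\pm(\xi)\le-y+y\sqrt\gamma\,(1+\tfrac12\eps^2)\le0 .
\]
Fix $\lam$ with $\re\lam>0$. Then $\ip k(\lam-\Lambda_\pm)^{-1}$ is bounded
in this strip. So $\lam-\BB_\infty$ has inverses $X_0\to X^1_0$ and
$X_a\to X^1_a$, and they agree on $X_0\cap X_a$. Suppose that $z$ lies in
$X^1_0$ or in $X^1_a$. Writing $(\lam-\BB_\infty)z=(\lam-\BB)z+\VV z$, we see
that
\begin{equation}\label{e.transfer}
(\lam-\BB)z\in X_0\cap X_a\quad\text{implies}\quad z\in X^1_0\cap X^1_a .
\end{equation}

2. By Theorem~\ref{t.main}, $\lam-\BB:X^1_a\to X_a$ is bijective. With
\eqref{e.transfer}, this shows that $\lam-\BB$ is injective on $X^1_0$. Given
$F\in X_0$, let $z_0=(\lam-\BB_\infty)^{-1}F$, and solve
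$(\lam-\BB)z_1=\VV z_0$ in $X^1_a$. By \eqref{e.transfer}, $z_1\in X^1_0$,
and $(\lam-\BB)(z_0+z_1)=F$. So $\BB$ has no spectrum in $\re\lam>0$. Since
$p$, $b$ and $T$ are even, the reflection $s\mapsto-s$ conjugates $\BB$ to
$-\BB$. This excludes $\re\lam<0$ as well.

3. Each $\lam\in i\R$ equals $\Lambda_+(k)$ for some real $k$. Concentrating
the Fourier transform near $k$, we find $z\in X^1_0$ of unit $X_0$ norm with
$(\lam-\BB_\infty)z$ as small as we wish. Translating $z$ to infinity
preserves both properties and sends $\VV z$ to zero. Hence $\lam$ lies in the
spectrum of $\BB$. \hfill$\Box$

\appendix

\section{Existence of the wave profile}\label{a.wave}

We prove Lemma~\ref{l.wave} by the fixed-point method of \cite{FH,PS}. For
$\omega(s)=\eps^2\theta(\eps s)$, equation \eqref{e.bern} reads
$q_\eps(D)\theta=N_\eps(\theta)$, where
\[
q_\eps(\xi)=\frac{1-\gamma T(\eps\xi)}{\eps^2},\qquad
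N_\eps(\theta)=\frac{2(\gamma T_\eps\theta)^2}{1-2\eps^2\gamma T_\eps\theta}
-\frac{\theta^2}2-\frac{(i\tanh(\eps D)\theta)^2}2 .
\]
Let $q_0=1+\frac13\xi^2$ and $N_0(\theta)=\frac32\theta^2$, so that
$q_0(D)\Theta=N_0(\Theta)$. We claim that
\begin{equation}\label{e.q}
|1/q_\eps-1/q_0|\le C\eps^2\qquad\text{for }|\im\xi|\le\sigma .
\end{equation}
In this strip $|q_0|\ge\kappa\ip k^2$, since $\sigma<\sqrt3$, and
$|q_\eps-q_0|\le C\eps^2\ip k^4$. These bounds give \eqref{e.q} where
$\eps\ip k\le\delta_1$, for a small fixed $\delta_1$. Elsewhere
$|T(\eps\xi)|\le T(\delta_1/2)+C\eps$ stays away from $1$, so $1/q_\eps$ and
$1/q_0$ are both $O(\eps^2)$.

Let $E^j$ be the space of real functions in $H^j_\sigma\cap H^j_{-\sigma}$.
It is an algebra for $j\ge1$, and it contains the real even functions of
$H^j_\sigma$. The operators $T_\eps-1$ and $i\tanh\eps D$ are uniformly
bounded on $E^m$ and have norm $O(\eps)$ from $E^m$ to $E^{m-1}$. So on
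bounded subsets of $E^m$, the map $N_\eps$ is bounded in $C^1$ with values in
$E^m$, and $N_\eps-N_0=O(\eps)$ in $C^1$ with values in $E^{m-1}$. Put
$F_\eps=q_\eps(D)^{-1}N_\eps$. Since $q_0(D)^{-1}$ maps $E^{m-1}$ to $E^m$,
it follows from \eqref{e.q} that $F_\eps-F_0=O(\eps)$ in $C^1$ with values in
$E^m$. All these maps preserve evenness.

The operator $L=I-F_0'(\Theta)=I-3q_0(D)^{-1}\Theta$ is a compact
perturbation of the identity. An element of its kernel is a decaying solution
of $f-\frac13f''=3\Theta f$. Its Wronskian with the solution $\Theta'$
vanishes, so it is a multiple of $\Theta'$, which is odd. Thus $L$ is
invertible on even functions. For small $\eps$ the map
$\theta\mapsto\theta-L^{-1}(\theta-F_\eps(\theta))$ is then a contraction of
a fixed small ball of even functions about $\Theta$, and it moves $\Theta$ by
$O(\eps)$. This gives existence, uniqueness and the estimate. For $\eps>0$
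the multipliers involved are $C^1$ in $\eps$ in operator norm, so the
implicit function theorem gives the $C^1$ dependence.

\section{Neutral modes and adjoints}\label{a.modes}

We prove Lemma~\ref{l.modes}. With gravity $\gamma$ fixed, the wave of speed
$c$ has the Riemann map $\ZZ$ that belongs to the parameter $\gamma/c^2$. Its
complex potential is $c(z-\ZZ^{-1}(z))$ plus a real constant, and
\eqref{e.steady} holds. The surface trace $\Phi^\pm$ of $\phi^\pm$ is given by
$\Phi^\pm\circ\zeta=c\int_{\pm\infty}^s\omega$, and
$\phi^\pm_c=\D_c\Phi^\pm-v\eta_c$.

Fix $a'\in(a,\sigma\eps)$. By Lemma~\ref{l.wave}, $\omega$ is a $C^1$
function of $c$ with values in $H^5_{a'}\cap H^5_{-a'}$. Hence $\ZZ(w)-w$ is
a $C^1$ function of $c$ with values in $C^3$ of the closed strip, which
justifies the differentiations below. Moreover $\D_c\zeta$ is bounded, and
the chain rule shows that $z_x,z_c^\pm\in(H^2_{\pm a})^2$.

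Differentiate \eqref{e.steady} along the family of translates ($\dot c=0$) or
with respect to speed ($\dot c=1$). Let $\dot\phi,\dot\psi$ denote the surface
traces of the variations of $\phi,\psi$ at a fixed point. Using
$v=(u-1)\eta_x$ and the absence of vorticity, we find at $c=1$ that
\[
\dot\psi+u\dot\eta=\dot\eta+\dot c\,\eta,\qquad
(u-1)\D_x\dot\phi+\bigl(\gamma+(u-1)v'\bigr)\dot\eta=\dot c\,u .
\]
The variation of $\phi+i\psi$, composed with $\ZZ$, is analytic in the strip
and real on the bottom, and its derivative decays exponentially. Therefore
$\D_x\dot\psi=\D_x\HH_\eta\dot\phi$. The two equations now say that
$\Ac_\eta(\dot\eta,\dot\phi)=-\dot c\,z_x$, as required.

Let $\varpi(z_1,z_2)=\int(\eta_1\phi_2-\phi_1\eta_2)\,dx$, a bounded bilinear
form on $Z_a\times Z_{-a}$. The expression
\[
-\int\phi_2\,\D_x\HH_\eta\phi_1\,dx
=\int(\phi_2\circ\zeta)\,D\tanh D\,(\phi_1\circ\zeta)\,ds
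\]
is symmetric in $\phi_1,\phi_2$, because $\xi\tanh\xi$ is even. Integration
by parts in the remaining terms gives
\[
\varpi(\Ac_\eta z_1,z_2)=-\varpi(z_1,\Ac_\eta z_2)
\]
for $z_1\in H^1_a\times H^{3/2}_a$ and $z_2\in(H^2_{-a})^2$. Since
$\ell_1=\varpi(\cdot,z_x)$ and $\ell_2=\varpi(\cdot,z_c^-)$, we obtain
$\ell_1\Ac_\eta=0$ and $\ell_2\Ac_\eta=\ell_1$. These relations and
$\ell_1\ne0$ imply independence.

\section{The resolvent for the KdV soliton}\label{a.kdv}

We prove Lemma~\ref{l.kdv} by intertwining $\Ac_0$ with
$\LL=\frac12\D-\frac16\D^3$. The operator $M$ below is the transpose of the
one that takes $e^{\nu y}$ to the squared Jost function
$(\nu-2\tanh y)^2e^{\nu y}$. Squared eigenfunctions are the classical way to
solve the linearized KdV equation \cite{Sachs}, and Mizumachi \cite{Miz} used
linearized B\"acklund transformations for the same purpose as here.

1. In this step we use the variable $y=\sqrt3\,x/2$ and write $t=\tanh y$. Up
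to a common constant factor, $\LL=4\D-\D^3$ and $\Ac_0=\LL-12\D\Theta$. Let
\[
M=\D^2+4t\D+4 .
\]
From $t'=\Theta=1-t^2$, $\Theta'=-2t\Theta$ and $\Theta''=4\Theta-6\Theta^2$
one computes $M\Theta'=\Ac_0\Theta'=0$ and
\[
M(\Theta f)'=\Theta f'''+\Theta'f''-2\Theta^2f'=-\tfrac1{12}[\LL,M]f .
\]
Thus
\begin{equation}\label{e.inter}
M\Ac_0=\LL M .
\end{equation}
The smooth solutions of $Mf=0$ form a two-dimensional space $\mathcal N$,
spanned by the odd function $\Theta'$ and an even function. By
\eqref{e.inter}, $\Ac_0$ maps $\mathcal N$ into itself. It reverses parity
and annihilates $\Theta'$, so $\Ac_0^2=0$ on $\mathcal N$.

2. On the line $\xi=k+i\alpha$ the symbol of $\LL$ has real part
$-\beta_0-\frac12\alpha k^2$. So for $\re\lam\ge-\beta$ the multiplier
$G(\lam)=(\lam-\LL)^{-1}$ maps $H^j_\alpha$ onto $H^{j+3}_\alpha$, and it is
uniformly bounded from $H^j_\alpha$ to $H^{j+2}_\alpha$. Its norm from
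$H^j_\alpha$ to $H^{j+1}_\alpha$ tends to zero as $|\lam|\to\infty$.

Suppose $f\in H^j_\alpha$ and $(\lam-\Ac_0)^Nf=0$ for some $N\ge1$, with
$\re\lam\ge-\beta$. By bootstrapping, $f$ lies in every $H^j_\alpha$. Then
$(\lam-\LL)^NMf=0$ by \eqref{e.inter}, so $Mf=0$. Hence every such
generalized eigenvector belongs to $\mathcal N$, and its eigenvalue is zero.

3. Write $\lam-\Ac_0=(\lam-\LL)W(\lam)$, with
$W(\lam)=I+\frac32G(\lam)\D\Theta$. On each $H^j_\alpha$ the operator
$W(\lam)-I$ is compact by Rellich's theorem, depends continuously on $\lam$,
and tends to zero as $|\lam|\to\infty$. By step 2 and the Fredholm
alternative, $W(\lam)$ is invertible for $\lam\ne0$, $\re\lam\ge-\beta$. Its
inverse is therefore uniformly bounded on $\Sigma$, and $R_0=W^{-1}G$ has the
stated bounds. Finally, $R_0-G$ is compact and $G$ is analytic inside
$\Gamma$. So the projection $P_0$ is compact and has finite rank. Its range
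consists of generalized eigenvectors and hence lies in $\mathcal N$, which
has dimension two.

\begin{thebibliography}{99}

\bibitem{Beale} {\sc J.~T. Beale}, {\em The existence of solitary water
waves}, Comm. Pure Appl. Math., 30 (1977), pp.~373--389.

\bibitem{Benjamin} {\sc T.~B. Benjamin}, {\em The stability of solitary
waves}, Proc. Roy. Soc. London Ser. A, 328 (1972), pp.~153--183.

\bibitem{Bona} {\sc J.~Bona}, {\em On the stability theory of solitary
waves}, Proc. Roy. Soc. London Ser. A, 344 (1975), pp.~363--374.

\bibitem{EN} {\sc K.-J. Engel and R.~Nagel}, {\em One-Parameter Semigroups
for Linear Evolution Equations}, Springer, New York, 2000.

\bibitem{FH} {\sc K.~O. Friedrichs and D.~H. Hyers}, {\em The existence of
solitary waves}, Comm. Pure Appl. Math., 7 (1954), pp.~517--550.

\bibitem{FP} {\sc G.~Friesecke and R.~L. Pego}, {\em Solitary waves on
Fermi-Pasta-Ulam lattices. IV. Proof of stability at low energy},
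Nonlinearity, 17 (2004), pp.~229--251.

\bibitem{Kato} {\sc T.~Kato}, {\em On the Cauchy problem for the
(generalized) Korteweg-de Vries equation}, in Studies in Applied Mathematics,
Adv. Math. Suppl. Stud. 8, Academic Press, New York, 1983, pp.~93--128.

\bibitem{Miz} {\sc T.~Mizumachi}, {\em Asymptotic stability of $N$-solitons
of the FPU lattices}, arXiv:0906.1320.

\bibitem{MPQ} {\sc T.~Mizumachi, R.~L. Pego, and J.~R. Quintero}, {\em
Asymptotic stability of solitary waves in the Benney-Luke model of water
waves}, arXiv:1202.0450.

\bibitem{PS} {\sc R.~L. Pego and S.-M. Sun}, {\em Asymptotic linear stability
of solitary water waves}, Arch. Ration. Mech. Anal., 222 (2016),
pp.~1161--1216. Our references are to the version arXiv:1009.0494.

\bibitem{PW} {\sc R.~L. Pego and M.~I. Weinstein}, {\em Asymptotic stability
of solitary waves}, Comm. Math. Phys., 164 (1994), pp.~305--349.

\bibitem{Pruss} {\sc J.~Pr\"uss}, {\em On the spectrum of $C_0$-semigroups},
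Trans. Amer. Math. Soc., 284 (1984), pp.~847--857.

\bibitem{RS} {\sc F.~Rousset and C.~Sun}, {\em Transverse linear stability of
one-dimensional solitary gravity water waves}, arXiv:2402.11115.

\bibitem{Russell} {\sc J.~S. Russell}, {\em Report on waves}, in Report of
the 14th Meeting of the British Association for the Advancement of Science,
John Murray, London, 1844, pp.~311--390.

\bibitem{Sachs} {\sc R.~L. Sachs}, {\em Completeness of derivatives of
squared Schr\"odinger eigenfunctions and explicit solutions of the linearized
KdV equation}, SIAM J. Math. Anal., 14 (1983), pp.~674--683.

\end{thebibliography}
\end{document}
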